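\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathsf i}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\Res}{\mathsf R}
\newcommand{\B}{\mathsf B}
\newcommand{\tg}{\mathbf t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\db}{\overline\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\Oin}{\Omega^{\rm in}}
\newcommand{\Oout}{\Omega^{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

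\begin{document}
\title[Absence of bound states for confining $\delta$-shells]{On the absence of bound states for Dirac operators with confining Lorentz-scalar $\delta$-shell interactions in arbitrary magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lorentz-scalar $\delta$-shell of strength $-2$ is an impenetrable wall for the massive Dirac operator in the plane, and each side of it carries edge states with energies in the mass gap. We determine their spectral type. The wall is a smooth unbounded curve with no bound on its curvature, the magnetic field is arbitrary, and the other potentials only have to keep the gap open pointwise. We show that the spectrum in the gap is always simple. If the domain contains a channel to infinity that widens faster than logarithmically, we prove a resolvent bound which does not depend on the fields at all. The whole gap is then filled with purely absolutely continuous spectrum, and every edge state travels from one end of the wall to the other without reflection. For logarithmic widening we find the exact energy interval on which this is guaranteed. A single hole in the domain makes bound states possible again.
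\end{abstract}
\maketitle

\section{Introduction}

An attractive singular interaction tends to trap particles where its support is bent. For Schr\"odinger operators this was established by Exner and Ichinose~\cite{EI01}. The relativistic counterpart is the operator $\D_{\tau,m}$ in $L^2(\R^2;\C^2)$ given formally by
\[
-\ii\sigma\cdot\nabla+m\sigma_3+\tau\sigma_3\delta_\Sigma,\qquad m>0,\quad\tau<0,
\]
where $\Sigma$ is an unbounded curve. Discrete eigenvalues were found for sharply bent curves in~\cite{BEHT25,FHL24}. Holzmann, Lotoreichik, and Vogel~\cite{HLV26} showed that a smooth local deformation of a broken line produces at most finitely many of them, and that a convex one does produce some if $|\tau|$ is small or large.

The coupling $\tau=-2$ is set aside in~\cite{HLV26}, because the gap in the essential spectrum closes and leaves no room for discrete eigenvalues. The question whether the geometry can trap a particle remains, but it becomes a question about embedded eigenvalues and singular spectrum, to which the min-max principle does not apply. At this coupling the operator splits into two Dirac operators, one on each side of $\Sigma$, with infinite mass boundary conditions~\cite{BEHT25,BM87}. Each of them is a basic continuum model of a topological insulator with an edge. Edge states of such systems are expected to be immune to localization by bends and impurities.

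Two kinds of rigorous results support this expectation. For the Landau Hamiltonian, commutator methods exclude eigenvalues~\cite{MMP99} and all singular spectrum~\cite{DP99,FGW00} in parts of the bulk gaps. They require weak disorder and a straight or otherwise restricted edge. Index theory shows that absolutely continuous spectrum fills the bulk gap for very general lattice models, along straight edges~\cite{BW22} and along curved edges with a parabolic region on either side~\cite{DSZ24}; see~\cite{BY26} for mobility gaps. It does not exclude localized states at the same energies. For Dirac operators whose mass changes sign across an asymptotically flat curve, a boundary integral formulation of the scattering problem is solved in~\cite{BHQR23} away from an exceptional set of energies. Drouot~\cite{D26} constructs reflectionless edge states for Dirac models with interfaces, and raises the problem of doing so for operators with boundary.

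We show that for the confining shell the expectation holds in its strongest form. There is no exceptional energy, no exceptional configuration of the fields, and no exceptional state. We also identify the geometric condition on which this depends.

Let us describe the setting. We identify $\R^2$ with $\C$. Let $\gamma\colon\R\to\C$ be a $C^\infty$-smooth injective map with $|\gamma'|=1$ and $|\gamma(s)|\to\infty$ as $|s|\to\infty$. Let $\Sigma$ be its image, $\tg=\gamma'$ its unit tangent, and $\Omega$ the domain to the right of $\Sigma$. We fix $m>0$, a smooth function $\beta\colon\Sigma\to(0,\infty)$, and real-valued $A_1,A_2,M,V\in L^\infty_{\rm loc}(\overline\Omega)$ such that
\begin{equation}\label{eq:gap}
M-|V|\ge m\quad\text{a.e. in }\Omega.
\end{equation}
We call such coefficients \emph{admissible}. Our object is the self-adjoint operator
\begin{equation}\label{eq:op}
\begin{aligned}
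\D u&:=\mathcal Du:=\big(\sigma\cdot(-\ii\nabla-A)+M\sigma_3+V\big)u,\\
\dom\D&:=\big\{u\in L^2(\Omega;\C^2)\cap H^1_{\rm loc}(\overline\Omega;\C^2)\colon\mathcal Du\in L^2(\Omega;\C^2),\ u_2=\beta\tg u_1\text{ on }\Sigma\big\}.
\end{aligned}
\end{equation}
The choice $\beta=1$, $A=0$, $M=m$, $V=0$ gives the part of $\D_{-2,m}$ in $\Omega$.

Put $d(x):=\dist(x,\Sigma)$. An \emph{escape path} is a simple arc $\Gamma\colon[0,\infty)\to\overline\Omega$, parametrized by arc length, which starts at $\gamma(0)$, otherwise lies in $\Omega$, and tends to infinity. It cuts $\Omega$ into a domain $\Oin$ adjacent to $\gamma((-\infty,0))$ and a domain $\Oout$ adjacent to $\gamma((0,\infty))$. Its \emph{exponent} is
\[
a_\Gamma:=\inf\Big\{a>0\colon\int_0^\infty e^{-2a\,d(\Gamma(s))}\dd s<\infty\Big\}\in[0,\infty].
\]
If $d(\Gamma(s))/\log s\to\infty$, then $a_\Gamma=0$. Such a path exists whenever $\Omega$ contains a sector or the interior of a parabola, no matter what $\Sigma$ looks like. We write $\E$ for the spectral measure of $\D$.

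\begin{maintheorem}\label{thm:A}
Let $\D$ be as in~\eqref{eq:op} with admissible coefficients.
\begin{enumerate}
\item[(i)] The spectrum of $\D$ in $(-m,m)$ is simple.
\end{enumerate}
Suppose further that there is an escape path with $a_\Gamma<m$, and put $I:=\{\lambda\in\R\colon\lambda^2<m^2-a_\Gamma^2\}$.
\begin{enumerate}
\item[(ii)] For each compact interval $J\subset I$ there is a bounded continuous function $\varphi\colon\Omega\to(0,\infty)$, independent of $A,M,V,\beta$, such that
\[
\big\|\varphi^{1/2}(\D-z)^{-1}\varphi^{1/2}\big\|\le1\qquad\text{for }\Re z\in J,\ \Im z\ne0.
\]
In particular, $\D$ has neither eigenvalues nor singular continuous spectrum in $I$.
\item[(iii)] The part of $\D$ in $\ran\E(I)$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(I,\mathrm d\lambda)$.
\item[(iv)] Every $\psi\in\ran\E(I)$ is completely transmitted:
\[
\lim_{t\to-\infty}\|e^{-\ii t\D}\psi\|_{L^2(\Oout)}=0,\qquad\lim_{t\to+\infty}\|e^{-\ii t\D}\psi\|_{L^2(\Oin)}=0.
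\]
\end{enumerate}
\end{maintheorem}

The curves in~\cite{BEHT25,HLV26} have a sector on each side. For all of them, $\D_{-2,m}$ therefore has no eigenvalue in $(-m,m)$, and its part in this interval is unitarily equivalent to that for the straight line. As an example with disorder, take $A=0$, a constant $M$, and $|V|\le v<M$, where $V$ attains each of the values $\pm v$ on arbitrarily large disks. The spectral gap of the operator without an edge is then exactly $(-m,m)$ with $m=M-v$. If $a_\Gamma=0$, Theorem~\ref{thm:A} covers this entire gap, for every such $V$, up to the disorder strength at which the gap closes.

The geometric assumptions cannot be removed.

\begin{maintheorem}\label{thm:B}
In each of the following situations there are continuous $A$ and $M\ge m$ such that $\lambda$ is an eigenvalue of the operator~\eqref{eq:op} with $V=0$ and $\beta=1$.
\begin{enumerate}
\item[(i)] $a\in(0,m)$, $m^2-a^2<\lambda^2<m^2$, and $\Omega=\{x_1>L\cosh(2ax_2)\}$ with $L$ large enough. This domain has an escape path with $a_\Gamma=a$, so the open interval $I$ is optimal.
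\item[(ii)] $\lambda\in(-m,m)$ is arbitrary, and $\Omega$ is a half-plane from which a suitable closed disk has been removed.
\end{enumerate}
\end{maintheorem}

Both theorems come from one observation. The current $j=2\overline{u_1}u_2$ of a solution of $\mathcal Du=\lambda u$ is the rotated gradient of a function $H$ which is constant on $\Sigma$ and satisfies
\begin{equation}\label{eq:H}
-\Delta H\ge2\sqrt{m^2-\lambda^2}\,|\nabla H|.
\end{equation}
The magnetic field has disappeared from this scalar inequality. We use it in dual form, testing the equation against bounded functions $g$ with $\Im g\ge0$. Holomorphic $g$ give simplicity. For the resolvent bound, $g$ must be real on $\Sigma$, and then it cannot be bounded, holomorphic and non-constant. However, \eqref{eq:H} tolerates an error $|\db g|\le b\Im g$ with $b<\sqrt{m^2-\lambda^2}$, and an escape path provides enough room to place this error. In the other direction, integrable strict solutions of~\eqref{eq:H} with suitable boundary behaviour can be turned into eigenfunctions.

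Several ingredients have predecessors. Multipliers were used to exclude eigenvalues of Dirac operators in the whole space, under smallness conditions on the fields, in~\cite{CFK20}. The use of a bounded, monotone observable is in the spirit of the Kato--Putnam theorem~\cite[Section~XIII.7]{RSIV}. Our proof of simplicity is modelled on a positivity argument of Fisher and Micchelli for restriction operators on Hardy spaces~\cite{FM80}; see also~\cite{GPS03}. Sub- and superharmonic primitives of quadratic expressions in a fermionic field are familiar from Smirnov's work on the Ising model~\cite{S10}. Unlike index theory, our method is specific to the Dirac operator and needs the pointwise condition~\eqref{eq:gap}.

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} introduces a conformal coordinate and proves the basic identity. Item~(i) of Theorem~\ref{thm:A} is Theorem~\ref{thm:simple}, item~(ii) is contained in Theorem~\ref{thm:lap}, and items~(iii) and~(iv) are Theorems~\ref{thm:full} and~\ref{thm:oneway}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:sharp}.

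\subsection*{Notations}
We put $\partial=\frac12(\partial_1-\ii\partial_2)$, $\db=\frac12(\partial_1+\ii\partial_2)$, and $A=A_1+\ii A_2$. The Pauli matrices are fixed by $\sigma\cdot A=\left(\begin{smallmatrix}0&\overline A\\A&0\end{smallmatrix}\right)$ and $\sigma_3=\operatorname{diag}(1,-1)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\Omega;\C^2)$, and the inner product is linear in the first entry. We write $\Res(z)=(\D-z)^{-1}$ and $k(\lambda)=\sqrt{m^2-\lambda^2}$. The open disk with centre $x$ and radius $r$ is $B(x,r)$, and $\one_K$ is the indicator function of $K$. Compact sets and local spaces are taken relative to $\overline\Omega$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Geometric preliminaries}
We slit $\Omega$ along the far part of an escape path and map the result onto a strip. The following proposition is proved in Appendix~\ref{app}.

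\begin{prop}\label{prop:w}
Let $\Gamma$ be an escape path, $n_0\ge1$, $\Gamma_0:=\Gamma([n_0,\infty))$, and $U:=\Omega\setminus\Gamma_0$. There is a conformal map $w$ of $U$ onto the strip $\{0<\Im w<1\}$ with the following properties.
\begin{enumerate}
\item[(i)] $w$ extends smoothly to $\Sigma$ and is real there.
\item[(ii)] $\Re w(x)\to+\infty$ as $x\to\infty$ in $\Oin$, and $\Re w(x)\to-\infty$ as $x\to\infty$ in $\Oout$.
\item[(iii)] If $y\in\Gamma_0$, $x\in U$, and $|x-y|\le d(y)-1$, then $\Im w(x)\ge1/(\pi d(y))$.
\end{enumerate}
\end{prop}

\subsection{The Dirac operator and its current}
In this subsection $\Omega$ may be any domain with smooth boundary $\Sigma$. Each component of $\Sigma$ is oriented so that $\Omega$ lies to its right, and $\D$ is defined by~\eqref{eq:op} with admissible coefficients. The outer unit normal is $\ii\tg$. For a spinor $u$ and $\lambda\in(-m,m)$ we set
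\[
j[u]:=2\overline{u_1}u_2,\qquad\rho_\lambda[u]:=(M+V-\lambda)|u_1|^2+(M-V+\lambda)|u_2|^2.
\]
By~\eqref{eq:gap} we have $\rho_\lambda[u]\ge(m-\lambda)|u_1|^2+(m+\lambda)|u_2|^2$, and therefore
\begin{equation}\label{eq:rho}
\rho_\lambda[u]\ge k(\lambda)\,|j[u]|,\qquad\rho_\lambda[u]\ge(m-|\lambda|)\,|u|^2.
\end{equation}

\begin{prop}\label{prop:basic}
The operator $\D$ is self-adjoint. For every compact $K$, the operator $\one_K\E((-m,m))$ is Hilbert--Schmidt, and
\begin{equation}\label{eq:ell}
\|u\|_{H^1(\Omega)}\le C_K\big(\|u\|+\|\D u\|\big)\qquad\text{for }u\in\dom\D\text{ with }\supp u\subset K.
\end{equation}
\end{prop}

\begin{proof}
A bounded scalar function $\eta$ with bounded gradient preserves $\dom\D$, and $[\D,\eta]=-\ii\sigma\cdot\nabla\eta$. Let $\D_0$ be the restriction of $\D$ to compactly supported functions. It is symmetric because $j[u]$ is tangent to $\Sigma$. Cut-offs $\eta(\cdot/R)$ show that $\D\subset\overline{\D_0}$.

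We use~\cite[Theorem~1.1]{BFSV17}: on a bounded smooth domain, $-\ii\sigma\cdot\nabla$ is self-adjoint on the $H^1$-functions with $u_2=\beta\tg u_1$ on the boundary, if $\beta$ is smooth, real, and nowhere zero. Let $u\in\dom\D_0^*$, and let $\eta\in C_0^\infty(\R^2)$ have small support. Choose a bounded smooth domain that agrees with $\Omega$ near $\supp\eta$, and extend $\beta$ to its boundary as a positive function. Since the coefficients are locally bounded, $\eta u$ belongs to the domain of the adjoint of the operator just described. So $\eta u$ is in $H^1$ and satisfies the boundary condition. Hence $\D_0^*\subset\D\subset\overline{\D_0}$, which proves self-adjointness. The closed graph theorem and a partition of unity give~\eqref{eq:ell}.

Let $\Res=\Res(\ii)$ and $\eta\in C_0^\infty(\R^2)$. The local embedding of $H^1$ into $L^2$ has singular values $O(n^{-1/2})$. By~\eqref{eq:ell}, $\eta\Res$ and $[\D,\eta]\Res$ thus lie in the Schatten class of order $4$. Consequently $\eta^2\Res^2=(\eta\Res)^2+\eta\Res[\D,\eta]\Res^2$ is Hilbert--Schmidt, and the remaining claim follows.
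\end{proof}

\begin{lem}\label{lem:id}
Let $\lambda\in(-m,m)$.
\begin{enumerate}
\item[(i)] If $u\in H^1_{\rm loc}$ and $f=(\mathcal D-\lambda)u$, then
\begin{equation}\label{eq:point}
\rho_\lambda[u]-\ii\partial j[u]=\overline{u_1}f_1-u_2\overline{f_2}.
\end{equation}
\item[(ii)] Let $u\in\dom\D$. Let $g=\chi+\ii\varphi$, with $\chi$ real and $\varphi\ge0$, be locally Lipschitz on $\overline\Omega$. Suppose that $g$ and $\db g$ are bounded and that $\varphi u$ vanishes on $\Sigma$ outside a compact set. Then
\begin{equation}\label{eq:id}
\int_\Omega\Big(\varphi\rho_\lambda[u]-\Re\big(\overline{j[u]}\,\db g\big)\Big)\dd x-\int_\Sigma\beta\varphi|u_1|^2\dd s
=\Re\langle(\D-\lambda)u,\varphi\sigma_3u\rangle-\Im\langle(\D-\lambda)u,\chi u\rangle.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The two components of the equation are
\[
-2\ii\partial u_2=f_1+\overline Au_2-(M+V-\lambda)u_1,\qquad-2\ii\db u_1=f_2+Au_1+(M-V+\lambda)u_2.
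\]
Insert them into $-\ii\partial j=\overline{u_1}(-2\ii\partial u_2)-u_2\overline{(-2\ii\db u_1)}$. The terms containing $A$ cancel, and~\eqref{eq:point} follows.

For (ii), suppose first that $g$ has compact support. Multiply the complex conjugate of~\eqref{eq:point} by $g$, integrate, and take the imaginary part. As $\overline j=2\beta\overline\tg|u_1|^2$ on $\Sigma$, the divergence theorem gives
\[
\int_\Omega g\,\db\,\overline j\dd x=-\int_\Omega\overline j\,\db g\dd x+\ii\int_\Sigma\beta g|u_1|^2\dd s,
\]
and we obtain~\eqref{eq:id}. For general $g$, apply this to $\eta(\cdot/R)g$ with a radially decreasing cut-off $\eta$ and let $R\to\infty$. Monotone convergence applies to the term with $\rho_\lambda$, and dominated convergence to all others.
\end{proof}

\section{Simplicity of the spectrum in the gap}\label{sec:simple}

Until the end of Section~\ref{sec:prop}, $\Sigma$ is a single curve as in the introduction. No escape path is needed in the present section.

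\begin{thm}\label{thm:simple}
The part of $\D$ in $\ran\E((-m,m))$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(\mu)$ for a finite scalar Borel measure $\mu$ on $(-m,m)$.
\end{thm}

For $\lambda\in(-m,m)$, let $\mathcal N_\lambda$ be the linear space of all $u$ that are limits in $L^2_{\rm loc}$, as $\varepsilon\downarrow0$, of families $u^\varepsilon\in\dom\D$ with
\begin{equation}\label{eq:quasi}
\|u^\varepsilon\|=O(\varepsilon^{-1/2}),\qquad\|(\D-\lambda)u^\varepsilon\|=O(\varepsilon^{1/2}).
\end{equation}
By~\eqref{eq:ell} the convergence also holds in $H^1_{\rm loc}$. Hence the traces converge in $L^2_{\rm loc}(\Sigma)$.

\begin{lem}\label{lem:N}
One has $\dim\mathcal N_\lambda\le1$.
\end{lem}

\begin{proof}
Let $\zeta$ map $\Omega$ conformally onto the upper half-plane, with $\zeta(\infty)=\infty$. It extends to a diffeomorphism of $\overline\Omega$ onto the closed half-plane. For $0\le\kappa\in C_0^\infty((-1,1))$ put
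\[
g(x):=\frac1\pi\int_\R\frac{\kappa(\xi)}{\xi-\zeta(x)}\dd\xi.
\]
This function is holomorphic, smooth up to $\Sigma$, and tends to zero at infinity. Its imaginary part $\varphi$ is the Poisson integral of $\kappa$ evaluated at $\zeta(x)$, and it equals $\kappa\circ\zeta$ on $\Sigma$.

Let $0\ne u\in\mathcal N_\lambda$ and apply~\eqref{eq:id} to $u^\varepsilon$. The right-hand side is at most $2\|gu^\varepsilon\|\,\|(\D-\lambda)u^\varepsilon\|$ in modulus. This tends to zero, because $u^\varepsilon$ is bounded in $L^2_{\rm loc}$ and $g$ vanishes at infinity, so that $\|gu^\varepsilon\|=o(\varepsilon^{-1/2})$. Fix a closed disk in $\Omega$ on which $u\not\equiv0$. On this disk $\varphi$ is bounded below by a fixed positive multiple of $\int\kappa$. Using~\eqref{eq:rho} we get
\[
\int_\Sigma(\kappa\circ\zeta)\,\beta|u_1|^2\dd s\ge c\int_\R\kappa\dd\xi,
\]
with $c>0$ independent of $\kappa$. Thus $|u_1|$ has a positive essential infimum on the arc $\Sigma_0:=\zeta^{-1}((-1,1))$.

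Now let $v\in\mathcal N_\lambda$. Choose a subset of $\Sigma_0$ of positive measure on which $u_1$ is bounded, and a number $\alpha$ in the essential range of $v_1/u_1$ on this subset. Then $|v_1-\alpha u_1|$ has essential infimum zero on $\Sigma_0$. By what we have just proved, $v-\alpha u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Proposition~\ref{prop:basic} there is a bounded function $\vartheta$, with a positive lower bound on every compact set, such that $\vartheta\E((-m,m))$ is Hilbert--Schmidt. For Borel sets $S\subset(-m,m)$ put $\mu(S):=\operatorname{tr}\vartheta\E(S)\vartheta$. By the Radon--Nikodym theorem, $\vartheta\E(S)\vartheta=\int_SP(\lambda)\dd\mu(\lambda)$ with non-negative operators $P(\lambda)$ of trace one.

Write $S_\varepsilon=(\lambda-\varepsilon,\lambda+\varepsilon)$. By the differentiation theorem for Radon measures, $\mu$-almost every $\lambda$ satisfies
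\[
\liminf_{\varepsilon\downarrow0}\frac{\mu(S_\varepsilon)}\varepsilon>0\qquad\text{and}\qquad\frac{\vartheta\E(S_\varepsilon)\vartheta}{\mu(S_\varepsilon)}\to P(\lambda)\quad\text{in norm}.
\]
For such $\lambda$ and $f\in L^2(\Omega;\C^2)$, set $u^\varepsilon:=\E(S_\varepsilon)\vartheta f/\mu(S_\varepsilon)$. Then $\|u^\varepsilon\|^2\le\|f\|^2/\mu(S_\varepsilon)$ and $\|(\D-\lambda)u^\varepsilon\|\le\varepsilon\|u^\varepsilon\|$, so~\eqref{eq:quasi} holds. Hence $\vartheta^{-1}P(\lambda)f\in\mathcal N_\lambda$. Lemma~\ref{lem:N} shows that $P(\lambda)=\langle\cdot,e_\lambda\rangle e_\lambda$ with unit vectors $e_\lambda$, which can be chosen measurably. Since $\vartheta$ has dense range, the assignment $\E(S)\vartheta f\mapsto\one_S(\lambda)\langle f,e_\lambda\rangle$ extends to the required unitary map.
\end{proof}

\section{Absence of singular spectrum}\label{sec:lap}

In this section and the next, $\Gamma$ is an escape path with $a_\Gamma<m$. The main step is the construction of a multiplier, which involves only the geometry.

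\begin{prop}\label{prop:g}
Let $b>a_\Gamma$. There is a bounded, locally Lipschitz function $g=\chi+\ii\varphi$ on $\overline\Omega$ with the following properties.
\begin{enumerate}
\item[(i)] $\varphi=0$ on $\Sigma$, and on every compact $K$ one has $\varphi\ge c_Kd$ with $c_K>0$.
\item[(ii)] $|\db g|\le b\varphi$ almost everywhere.
\item[(iii)] There are $\Lambda>0$, a compact $K_0$, and a bounded, real, locally Lipschitz function $\theta$ such that $\chi-\Lambda\theta$ tends to zero at infinity and, almost everywhere,
\begin{equation}\label{eq:theta}
|\nabla\theta|+\big|\theta-(\one_{\Oin}-\one_{\Oout})\big|\le C(\varphi+\one_{K_0}).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
We add two functions. One is holomorphic off the path and real on $\Sigma$, but has to be cut off near the path. The other is imaginary, large near the path and exponentially decreasing away from it, but has to be cut off near $\Sigma$. Each absorbs the error made in cutting off the other.

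\smallskip\noindent\emph{Step 1: Choice of the slit.}
Fix $a\in(a_\Gamma,b)$ and put
\[
y_n:=\Gamma(n),\qquad d_n:=d(y_n),\qquad\varepsilon_n:=e^{-2a(d_n-1)}.
\]
Since $d\circ\Gamma$ is $1$-Lipschitz, $\sum_ne^{-2a'd_n}<\infty$ for all $a'>a_\Gamma$. Hence $d(\Gamma(s))\to\infty$ and $\sum_nd_n^3\varepsilon_n<\infty$. We choose an integer $n_0$ so large that $d\ge3$ on $\Gamma_0=\Gamma([n_0,\infty))$ and
\begin{equation}\label{eq:Lambda}
\Lambda:=72\pi\sum_{n\ge n_0}d_n^3\varepsilon_n\qquad\text{satisfies}\qquad\big(\tfrac12+a\big)\Lambda\le(b-a)\big(e^{-6a}-\Lambda\big).
\end{equation}
From now on $n\ge n_0$; note that $\varepsilon_n\le\Lambda<e^{-6a}$. Let $U$ and $w$ be as in Proposition~\ref{prop:w}.

\smallskip\noindent\emph{Step 2: The holomorphic part.}
For $p\in U$ put $h_p:=\tanh\frac12(w-\Re w(p))$. The formula
\[
\tanh\frac{X+\ii Y}2=\frac{\sinh X+\ii\sin Y}{\cosh X+\cos Y},\qquad 0\le Y\le1,
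\]
shows that $|h_p|\le1$ and $\Im h_p>0$ in $U$, that $h_p$ is real on $\Sigma$, and that $\Im h_p(p)\ge\frac12\Im w(p)$. Define
\[
h(x):=72\sum_nd_n\varepsilon_n\int_{B(y_n,d_n)\cap U}h_p(x)\dd p,
\]
where the integral is taken with respect to area. The function $h$ is holomorphic in $U$ and real on $\Sigma$, and it satisfies $\Im h>0$, $|h|\le\Lambda$, and $|h'|\le\Lambda|w'|$ in $U$. Since $\Gamma_0$ has zero area, dominated convergence gives
\begin{equation}\label{eq:hlim}
h(x)\to\pm\Lambda\qquad\text{as }\Re w(x)\to\pm\infty.
\end{equation}
We claim that
\begin{equation}\label{eq:hlow}
\Im h(x)\ge\varepsilon_n\qquad\text{if }|x-y_n|\le d_n-1\text{ and }\dist(x,\Gamma_0)\ge1.
\end{equation}
Indeed, for such $x$ we have $B(x,1)\subset B(y_n,d_n)\cap U$. Let $p\in B(x,\frac12)$. Harnack's inequality in $B(x,1)$, applied to $\Im h_p$ and to $\Im w$, and Proposition~\ref{prop:w}\,(iii) give
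\[
\Im h_p(x)\ge\tfrac13\Im h_p(p)\ge\tfrac16\Im w(p)\ge\tfrac1{18}\Im w(x)\ge\frac1{18\pi d_n}.
\]
Integration over $B(x,\frac12)$, which has area $\pi/4$, proves~\eqref{eq:hlow}.

\smallskip\noindent\emph{Step 3: The multiplier.}
Put
\[
\omega(x):=\min\big\{1,(\dist(x,\Gamma_0)-1)_+\big\},\qquad\varphi_0(x):=\sup_n\big(e^{-2a|x-y_n|}-\varepsilon_n\big)_+,
\]
and
\[
g:=\omega h+\ii\varphi_0,
\]
where $\omega h$ is extended by zero to $\Gamma_0$. The function $\varphi_0$ is bounded and Lipschitz, and it vanishes where $d\le1$. Hence $g$ is bounded, locally Lipschitz, and real on $\Sigma$. Each point of the tube $T:=\{\dist(\cdot,\Gamma_0)\le2\}$ is within distance $3$ of some $y_n$, so
\begin{equation}\label{eq:tube}
\varphi\ge\varphi_0\ge e^{-6a}-\Lambda>0\qquad\text{on }T.
\end{equation}
Outside $T$ we have $\varphi=\varphi_0+\Im h$. Hopf's lemma for $\Im h$ now gives~(i).

On $\{\varphi_0=0\}$ we have $\nabla\varphi_0=0$ almost everywhere. On $\{\varphi_0>0\}$ the supremum is locally a maximum of finitely many terms, because $y_n\to\infty$. So for almost every $x$ in this set there is an $n$ with
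\[
|x-y_n|<d_n-1\qquad\text{and}\qquad|\db\varphi_0(x)|=\tfrac12|\nabla\varphi_0(x)|=a\big(\varphi_0(x)+\varepsilon_n\big).
\]
Outside $T$, this and~\eqref{eq:hlow} yield $|\db g|=|\db\varphi_0|\le a(\varphi_0+\Im h)=a\varphi$. On $T$ we use $|\db\omega|\le\frac12$, \eqref{eq:Lambda}, and~\eqref{eq:tube} to get
\[
|\db g|\le\tfrac12\Lambda+a(\varphi_0+\Lambda)\le b\varphi_0\le b\varphi.
\]
This proves~(ii).

\smallskip\noindent\emph{Step 4: Behaviour at infinity.}
Put $\theta:=\omega\cdot\max\{-1,\min\{1,\Re w\}\}$. By Proposition~\ref{prop:w}\,(ii) we have $\theta=\omega(\one_{\Oin}-\one_{\Oout})$ outside a compact set. Thus~\eqref{eq:theta} follows from~\eqref{eq:tube}. Since $\chi=\omega\Re h$, \eqref{eq:hlim} shows that $\chi-\Lambda\theta$ tends to zero at infinity.
\end{proof}

Let $J\subset I$ be a compact interval. We choose $b$ with $a_\Gamma<b<\min_Jk$ and take $g$ from Proposition~\ref{prop:g}. Then~\eqref{eq:rho} and~\eqref{eq:id} give the central inequality
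\begin{equation}\label{eq:main}
c\,\|\varphi^{1/2}u\|^2\le\Re\langle(\D-\lambda)u,\varphi\sigma_3u\rangle-\Im\langle(\D-\lambda)u,\chi u\rangle,\qquad u\in\dom\D,\ \lambda\in J,
\end{equation}
where $c:=\min_{\lambda\in J}(1-b/k(\lambda))(m-|\lambda|)>0$. Neither $g$ nor $c$ depends on $A,M,V,\beta$.

\begin{thm}\label{thm:lap}
For $\Re z\in J$ and $\Im z\ne0$ one has
\begin{equation}\label{eq:lap1}
\|\varphi^{1/2}\Res(z)\varphi^{1/2}\|\le3\|g\|_\infty/c,
\end{equation}
and the spectrum of $\D$ in $I$ is purely absolutely continuous. Moreover, let $K$ be compact and $W:=(\varphi+\one_K)^{1/2}$. Then there is a constant $C$, which may depend on $K$ and on the coefficients, such that
\begin{align}
\|W\Res(z)W\|&\le C&&\text{for }\Re z\in J,\ 0<|\Im z|\le1,\label{eq:lap2}\\
\int_\R\|We^{-\ii t\D}\psi\|^2\dd t&\le C\|\psi\|^2&&\text{for }\psi\in\ran\E(J).\label{eq:smooth}
\end{align}
\end{thm}

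After multiplying $\varphi$ by a constant, \eqref{eq:lap1} is the bound in Theorem~\ref{thm:A}\,(ii).

\begin{proof}
\emph{Step 1: The uniform bound.}
Let $z=\lambda+\ii\varepsilon$ and $u=\Res(z)f$, so that $(\D-\lambda)u=f+\ii\varepsilon u$. We have $\Re\langle\ii\varepsilon u,\varphi\sigma_3u\rangle=0$ and $|\varepsilon|\|u\|^2=|\Im\langle f,u\rangle|$. Thus~\eqref{eq:main} gives
\begin{equation}\label{eq:L1}
c\,\|\varphi^{1/2}u\|^2\le3\|g\|_\infty\int_\Omega|f||u|\dd x.
\end{equation}
Taking $f=\varphi^{1/2}f_0$ and using the Cauchy--Schwarz inequality, we get~\eqref{eq:lap1}. By Stone's formula, the spectral measure of $\varphi^{1/2}f_0$ has a bounded density in the interior of $J$. These vectors are dense because $\varphi>0$ in $\Omega$, and $J$ is arbitrary. So the spectrum in $I$ is purely absolutely continuous.

\smallskip\noindent\emph{Step 2: The bound up to the boundary.}
Let $\eta\in C_0^\infty(\R^2;[0,1])$ equal $1$ on $K$. Take a smooth vector field $X$ which equals $d\nabla d$ near $\Sigma\cap\supp\eta$. On $\Omega\cap\supp\eta$ it satisfies $|X|\le Cd$ and $\operatorname{div}X\ge1-Cd$. Integrating $\operatorname{div}(\eta^2|u|^2X)$ over $\Omega$, we find
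\[
\|\eta u\|^2\le C\int_\Omega d\,|u|\big(\eta^2|\nabla u|+\eta|u|\big)\dd x.
\]
On $\supp\eta$ we have $d\le C\varphi^{1/2}$. Applying~\eqref{eq:ell} to $\eta^2u$ gives $\|\eta^2\nabla u\|\le C(\|\eta u\|+\|f\|)$ for $|\varepsilon|\le1$. Hence $\|\eta u\|^2\le C\|\varphi^{1/2}u\|(\|\eta u\|+\|f\|)$, and so
\[
\|Wu\|^2\le C\big(\|\varphi^{1/2}u\|^2+\|f\|^2\big).
\]
For $f=Wf_0$, the right-hand side is at most $C(\|f_0\|\|Wu\|+\|f_0\|^2)$ by~\eqref{eq:L1}. This proves~\eqref{eq:lap2}. That~\eqref{eq:lap2} implies~\eqref{eq:smooth} is the local form of Kato's smoothness theorem~\cite[Theorem~XIII.30]{RSIV}.
\end{proof}

\section{Existence and propagation of edge states}\label{sec:prop}

We first show that edge states exist at almost every energy in $I$. No index theory is needed. The idea is that otherwise an admissible perturbation of $\D$ would violate Theorem~\ref{thm:lap}.

\begin{thm}\label{thm:full}
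The part of $\D$ in $\ran\E(I)$ is unitarily equivalent to multiplication by $\lambda$ in $L^2(I,\mathrm d\lambda)$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:simple} and~\ref{thm:lap}, it suffices to show that $\E(S)\ne0$ for every Borel set $S\subset I$ of positive Lebesgue measure. Suppose that $\E(S)=0$.

Take a smooth, compactly supported $\psi_0\in\dom\D$ with non-zero trace, and put $\psi:=(1-d/\delta)_+\psi_0$. For small $\delta>0$, formula~\eqref{eq:id} with $g=\ii$ shows that
\begin{equation}\label{eq:neg}
\Re\langle(\D-\lambda)\psi,\sigma_3\psi\rangle=\int_\Omega\rho_\lambda[\psi]\dd x-\int_\Sigma\beta|\psi_1|^2\dd s<0\qquad\text{for all }\lambda\in I.
\end{equation}
Let $K=\supp\psi$, and consider $\B(z):=\one_K\Res(z)\one_K$ in $L^2(K;\C^2)$. By~\eqref{eq:lap2} and Fatou's theorem for bounded analytic functions with values in a Hilbert space, the strong limit $\B:=\B(\lambda+\ii0)$ exists for almost every $\lambda\in I$. For each $f$, the function $\pi^{-1}\Im\langle\B(\lambda+\ii0)f,f\rangle$ is the density of the spectral measure of $f$, so it vanishes almost everywhere on $S$. Using a countable dense set of vectors $f$, we can fix $\lambda\in S$ for which $\B$ exists and is self-adjoint.

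Write $\B=(\B_{pq})_{p,q=1}^2$ with respect to the spinor components. For $s>0$, the operator $\D+s\one_K\operatorname{diag}(1,0)$ is again admissible, since $M+V$ has been increased and $M-V$ is unchanged. Let $\B^s(z)$ be the analogue of $\B(z)$ for this operator. The resolvent identity gives
\[
\big(1-s\B^s_{11}(z)\big)\big(1+s\B_{11}(z)\big)=1.
\]
By~\eqref{eq:lap2}, the first factor stays bounded for $z=\lambda+\ii\varepsilon$ as $\varepsilon\downarrow0$. Hence $\|(1+s\B_{11})f\|\ge c_s\|f\|$ for all $f$, with $c_s>0$. As $\B_{11}$ is self-adjoint, $-1/s$ is not in its spectrum. This holds for all $s>0$, so $\B_{11}\ge0$. In the same way, the admissible operators $\D-s\one_K\operatorname{diag}(0,1)$ give $\B_{22}\le0$.

Now take $f:=(\D-\lambda)\psi$. Then $\B(\lambda+\ii\varepsilon)f=\psi+\ii\varepsilon\B(\lambda+\ii\varepsilon)\psi$, so $\B f=\psi$. Since $\B_{21}=\B_{12}^*$, we obtain
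\[
\Re\langle f,\sigma_3\psi\rangle=\langle f_1,\B_{11}f_1\rangle-\langle f_2,\B_{22}f_2\rangle\ge0.
\]
This contradicts~\eqref{eq:neg}.
\end{proof}

\begin{thm}\label{thm:oneway}
Let $\psi\in\ran\E(I)$ and $\psi(t):=e^{-\ii t\D}\psi$. Then $\|\one_{\Oout}\psi(t)\|\to0$ as $t\to-\infty$, and $\|\one_{\Oin}\psi(t)\|\to0$ as $t\to+\infty$.
\end{thm}

\begin{proof}
By density we may assume that $\psi\in\mathcal H_0:=\ran\E(J_0)$, where $J_0$ is a compact interval in the interior of a compact interval $J\subset I$. Let $g$ be as in~\eqref{eq:main}, let $\theta,\Lambda,K_0$ be as in Proposition~\ref{prop:g}, and put $W=(\varphi+\one_K)^{1/2}$ with any compact $K\supset K_0$. The function $t\mapsto\|W\psi(t)\|$ is Lipschitz and, by~\eqref{eq:smooth}, square integrable. Therefore
\begin{equation}\label{eq:decay}
\|W\psi(t)\|\to0\qquad\text{as }t\to\pm\infty,\quad\psi\in\mathcal H_0.
\end{equation}

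\noindent\emph{Step 1: Asymptotic observables.}
We show by the usual argument of smooth scattering theory that the limits $\Theta_\pm\psi:=\lim_{t\to\pm\infty}e^{\ii t\D}\theta\psi(t)$ exist. For $\phi\in\ran\E(J)$ we have
\[
\frac{\mathrm d}{\mathrm dt}\langle\theta\psi(t),\phi(t)\rangle=\langle(\sigma\cdot\nabla\theta)\psi(t),\phi(t)\rangle.
\]
By~\eqref{eq:theta} and~\eqref{eq:smooth}, the integral of the right-hand side over $[t_1,t_2]$ has modulus at most $C\|\phi\|\big(\int_{t_1}^{t_2}\|W\psi(t)\|^2\dd t\big)^{1/2}$. So $\E(J)e^{\ii t\D}\theta\psi(t)$ converges.

Next, \eqref{eq:decay} applied to $\Res(z)\psi$ shows that $[\theta,\Res(z)]\psi(t)=\Res(z)[\D,\theta]\Res(z)\psi(t)\to0$ for non-real $z$. By uniform approximation, $[\theta,F(\D)]\psi(t)\to0$ for every continuous $F$ vanishing at infinity. Taking $F$ supported in $J$ and equal to $1$ on $J_0$, we get $(1-\E(J))\theta\psi(t)\to0$. Hence the limits exist.

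The operators $\Theta_\pm$ commute with $e^{\ii t\D}$. Thus they map $\mathcal H_0$ into itself and commute with the spectral projections. By~\eqref{eq:theta} and~\eqref{eq:decay}, we may replace $\theta$ by $\one_{\Oin}-\one_{\Oout}$ in their definition. They are therefore self-adjoint isometries of $\mathcal H_0$, so that $\Theta_\pm^2=1$.

\smallskip\noindent\emph{Step 2: Positivity of $\Theta_--\Theta_+$.}
Split $J_0$ into finitely many disjoint intervals $J_l$, $l\ge1$, of length at most $\delta$. Pick $\lambda_l\in J_l$ and put $\psi^l:=\E(J_l)\psi$. We apply~\eqref{eq:main} to $\psi^l(t)$ and $\lambda_l$, and integrate over $t\in\R$. By~\eqref{eq:smooth}, the first term on the right contributes at most $C\|(\D-\lambda_l)\psi^l\|\|\psi^l\|\le C\delta\|\psi^l\|^2$. The second term equals $-\frac12\frac{\mathrm d}{\mathrm dt}\langle\chi\psi^l(t),\psi^l(t)\rangle$. Since $\chi-\Lambda\theta$ vanishes at infinity and~\eqref{eq:decay} holds for every $K$, we obtain
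\[
c\int_\R\|\varphi^{1/2}\psi^l(t)\|^2\dd t\le C\delta\|\psi^l\|^2+\frac\Lambda2\big\langle(\Theta_--\Theta_+)\psi^l,\psi^l\big\rangle.
\]
The functions $t\mapsto\varphi^{1/2}\psi^l(t)$ are mutually orthogonal in $L^2(\R;L^2(\Omega;\C^2))$, because the supports of their Fourier transforms overlap only in null sets. Summing over $l$ and letting $\delta\to0$ gives
\[
c\int_\R\|\varphi^{1/2}\psi(t)\|^2\dd t\le\frac\Lambda2\big\langle(\Theta_--\Theta_+)\psi,\psi\big\rangle,\qquad\psi\in\mathcal H_0.
\]
If $\Theta_+\psi=\psi$ or $\Theta_-\psi=-\psi$, the right-hand side is non-positive, and hence $\psi=0$. As $\Theta_\pm^2=1$, it follows that $\Theta_+=-1$ and $\Theta_-=1$. This is the assertion.
\end{proof}

\section{Optimality of the geometric assumptions}\label{sec:sharp}

The examples rest on a converse to~\eqref{eq:H}. Here $\Omega$ is again any domain with smooth boundary $\Sigma$, and $\nu=-\ii\tg$ is the inner normal.

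\begin{lem}\label{lem:inv}
Let $\lambda\in(-m,m)$. Let $H\in C^3(\overline\Omega)$ be real and locally constant on $\Sigma$, with $\Delta H\in L^1(\Omega)$ and
\[
-\Delta H>2k(\lambda)|\nabla H|\quad\text{in }\overline\Omega,\qquad\partial_\nu H>0\quad\text{and}\quad-\Delta H>2m|\nabla H|\quad\text{on }\Sigma.
\]
Then there are continuous $A$ and $M\ge m$ on $\overline\Omega$ such that $\lambda$ is an eigenvalue of $\D$ with $V=0$ and $\beta=1$.
\end{lem}

\begin{proof}
Put $j:=2\ii\db H$ and $\rho:=\ii\partial j=-\frac12\Delta H$. Then $|j|=|\nabla H|$, and $j=|j|\tg\ne0$ on $\Sigma$. We seek a positive $p\in C^1(\overline\Omega)$ with $p=|j|/2$ on $\Sigma$ and
\begin{equation}\label{eq:p}
(m-\lambda)p+(m+\lambda)\frac{|j|^2}{4p}<\rho.
\end{equation}
The function $\rho/(2(m-\lambda))$ satisfies~\eqref{eq:p} everywhere, and $|j|/2$ satisfies it near $\Sigma$. The left-hand side is convex in $p$, so a partition of unity produces the required function.

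Set $u:=(\sqrt p,\,j/(2\sqrt p))^\top$. Then $j[u]=j$, and $u_2=\tg u_1$ on $\Sigma$. By~\eqref{eq:p}, $u$ is square integrable. Define $M$ by $\rho_\lambda[u]=\rho$; then $M>m$, again by~\eqref{eq:p}. Define
\[
A:=\big(-2\ii\db u_1-(M+\lambda)u_2\big)/u_1.
\]
The second component of $f=(\mathcal D-\lambda)u$ vanishes by this choice of $A$. Identity~\eqref{eq:point} now reads $\overline{u_1}f_1=0$, so the first component vanishes as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(i) On the $x_1$-axis we have $d(x)=\frac1{2a}\log x_1+O(1)$, so the part of this axis in $\overline\Omega$ is an escape path of exponent $a$. Choose an integer $N$ with $a\sqrt{N-1}\ge m$. For $L\ge1$ put
\[
X:=\frac{x_1}L,\qquad q:=\frac{\cosh(2ax_2)}X\in(0,1],\qquad T:=\tanh(2ax_2),\qquad H:=\frac1{X^2}\Big(1-q+\frac{1-q^N}N\Big).
\]
Then $H=0$ and $\partial_\nu H>0$ on $\Sigma=\{q=1\}$. Differentiation gives
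\[
X^2|\partial_2H|=2a|T|(q+q^N),\qquad-X^2\partial_2^2H=4a^2(q+q^N)+4a^2(N-1)T^2q^N.
\]
Since $1/X\le q$, we also have $X^2(|\partial_1H|+|\partial_1^2H|)\le C_Nq/L$. In particular, $\Delta H=O(X^{-2})$ is integrable over $\Omega$. By assumption $k:=k(\lambda)<a$, so
\[
X^2\big(-\Delta H-2k|\nabla H|\big)\ge\big(4a(a-k)-C/L\big)q>0
\]
for large $L$. On $\Sigma$ we use $4a^2+4a^2(N-1)T^2\ge8am|T|$ and get $X^2(-\Delta H-2m|\nabla H|)\ge4a^2-C/L>0$. Lemma~\ref{lem:inv} applies.

\smallskip
(ii) Let $r:=|x-(0,3)|$. We take $\Omega=\{x_2>-\ell,\ r>1\}$ and $H:=e^{-\kappa r}F(x_2)$, where $\ell$, $\kappa$, and $F$ are chosen below. We have
\[
e^{\kappa r}\big(-\Delta H-2m|\nabla H|\big)\ge Q:=-F''+2\kappa(\partial_2r)F'-\Big(\kappa^2-\frac\kappa r\Big)F-2m\big(|F'|+\kappa|F|\big).
\]
On $[0,\infty)$, let $F$ be smooth and non-increasing, equal to $1-e^{4mx_2}$ on $[0,\frac12]$, and constant on $[1,\infty)$. For $x_2\ge0$ we then have $F\le0$ and $(\partial_2r)F'\ge0$, so
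\[
Q\ge-F''-2m|F'|+(\kappa^2-\kappa-2m\kappa)|F|.
\]
On $[0,\frac12]$ the first two terms add up to $8m^2e^{4mx_2}$, and on $[\frac12,\infty)$ we have $|F|\ge e^{2m}-1$. We can therefore fix $\kappa>1+2m$ so large that $Q>0$ for $x_2\ge0$.

For $x_2=-s\le0$ put $F:=1-e^{-4ms}-Ns^4$ with $N>0$. Then $F\in C^3(\R)$. As a function of $s\ge0$, $F$ is strictly concave and has exactly one positive zero $\ell$. This zero is simple and satisfies $\ell\le(4m/N)^{1/3}$. For $0\le s\le\ell$ we have $0\le F\le4ms$ and $-1\le\partial_2r<0$, whence
\[
Q\ge8m^2e^{-4ms}-4m(\kappa^2+2m\kappa)s+Ns^2\big(12-8(\kappa+m)s\big).
\]
This is positive if $N$ is large, because $\ell$ is then small. Thus $-\Delta H>2m|\nabla H|$ in $\overline\Omega$, and $\Delta H\in L^1(\Omega)$. On the line $x_2=-\ell$ we have $H=0$ and $\partial_\nu H>0$. Near the circle $r=1$, the function $H$ is a negative multiple of $e^{-\kappa r}$, so it is constant on the circle and $\partial_\nu H>0$ there. Since $k(\lambda)\le m$, Lemma~\ref{lem:inv} applies for every $\lambda\in(-m,m)$.
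\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:w}}\label{app}

The domain $U$ is simply connected. Its boundary in the Riemann sphere is the locally connected set $\Sigma\cup\Gamma_0\cup\{\infty\}$. By Carath\'eodory's theorem, a conformal map of the unit disk onto $U$ extends continuously to the closed disk. The preimages of $\infty$ cut the unit circle into arcs, and these are mapped onto the distinct components of $\partial U\setminus\{\infty\}$; see~\cite[Theorem~2.1 and Proposition~2.5]{P92}. The components are $\Sigma$ and $\Gamma_0$, so there are exactly two preimages.

We send them to the two ends of the strip in such a way that $\Sigma$ corresponds to the real axis. This gives a map $w$ with $\Im w\to0$ at $\Sigma$ and $\Im w\to1$ at $\Gamma_0$, and with $|\Re w(x)|\to\infty$ if and only if $x\to\infty$. Item~(i) follows from boundary regularity of the harmonic function $\Im w$.

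The image of $\Gamma((0,n_0))$ is bounded. For large $R$, each of the half-strips $\{\pm\Re w>R\}$ therefore lies in the image of $\Oin$ or in that of $\Oout$. By Hopf's lemma and the Cauchy--Riemann equations, $\Re w$ decreases along $\gamma$. So the right half-strip belongs to $\Oin$ and the left one to $\Oout$, which proves~(ii).

For~(iii) we use the Beurling--Nevanlinna theorem~\cite[Section~4.5]{R95}: if $v\ge0$ is superharmonic in the unit disk and $\sup_{|x|=r}v(x)\ge1$ for all $r\in[0,1)$, then
\[
v(x)\ge\frac2\pi\arcsin\frac{1-|x|}{1+|x|}\ge\frac{1-|x|}\pi.
\]
The function $\Im w$, extended by its maximal value $1$ to $\Gamma_0$, is superharmonic in $\Omega$. The arc $\Gamma_0$ meets every circle centred at $y$. Applying the theorem in $B(y,d(y))$ gives~(iii).\qed

\end{document}
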